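# A short proof of the Goresky–Kottwitz–MacPherson theorems on unramified affine Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming purity, Goresky, Kottwitz and MacPherson computed the equivariant homology of an unramified affine Springer fiber and deduced a complex analog of the fundamental lemma. Most of their proof is a calculation for $\mathrm{SL}_2$ that uses loop rotation, a moment graph and several combinatorial lemmas. We replace this calculation by one Chern class and a dimension count, and obtain a short complete proof of both theorems. The transfer map comes with an explicit inverse up to a single element of the group algebra.

## 1. Introduction

### The theorems

Let $F=\mathbb C((\varepsilon))$ and $\mathcal O=\mathbb C[[\varepsilon]]$. Let $G$ be a connected reductive complex group with maximal torus $T$, roots $\Phi$, positive roots $\Phi^+$ and cocharacter lattice $\Lambda$. Put $K=G(\mathcal O)$. Fix a regular element $\gamma\in\mathfrak t(\mathcal O)$ and put $v_\alpha=\operatorname{val}\alpha(\gamma)$. The affine Springer fiber
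$$X=\{gK\in G(F)/K:\ \operatorname{Ad}(g^{-1})\gamma\in\mathfrak g(\mathcal O)\}$$
is an increasing union of projective $T$-varieties of bounded dimension [KL]. It contains $\Lambda$ through $\lambda\mapsto\varepsilon^\lambda K$, and $\Lambda$ acts on it by translation.

All (co)homology has complex coefficients. We call $X$ *pure* if $H_i(X)$ is pure of weight $-i$ for every $i$. Put
$$R=\mathbb C[\Lambda],\qquad D=\operatorname{Sym}\mathfrak t^*=H_T^*(\mathrm{pt}),\qquad S=\operatorname{Sym}\mathfrak t=H^T_*(\mathrm{pt}),$$
so that $H_*^T(\Lambda)=R\otimes S$. Write $z^\lambda$ for the basis of $R$, and put $\nabla_\alpha=1-z^{\alpha^\vee}$. The ring $D$ acts on $S$ by differential operators, and $S[p]$ denotes the kernel of $p\in D$. Define
$$N_\alpha=\sum_{d=1}^{v_\alpha}\nabla_\alpha^dR\otimes S[\alpha^d],\qquad N_G=\sum_{\alpha\in\Phi^+}N_\alpha .$$

**Theorem A** ([GKM, Theorem 9.2]). *If $X$ is pure, the inclusion $\Lambda\subset X$ induces an exact sequence*
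$$0\to N_G\to R\otimes S\to H^T_*(X)\to0 .$$

Let $H$ be a connected reductive group with the same maximal torus $T$, whose roots $\Phi_H$ are roots of $G$, with the same coroots. This includes the endoscopic groups of [GKM]. Let $X^H$ be the affine Springer fiber of $\gamma$ for $H$. With $\alpha$ running over $\Phi^+\smallsetminus\Phi_H$, put
$$\Delta=\prod\alpha^{v_\alpha}\in D,\qquad j=\prod\nabla_\alpha^{v_\alpha}\in R,\qquad r=\sum v_\alpha .$$
Let $J\subset R$ be the multiplicative set generated by the $\nabla_\alpha$ with $\alpha\in\Phi\smallsetminus\Phi_H$. It contains $j$.

Let $\Gamma$ be the group of affine transformations of $\Lambda$ whose linear part is an automorphism of the root datum of $G$ preserving $\Phi_H$ and the function $\alpha\mapsto v_\alpha$. It acts diagonally on $R\otimes S$, and the symmetry group $\widetilde{\mathcal W}_\gamma^{G,H}$ of [GKM] acts through it. Since $N_{-\alpha}=N_\alpha$, the action preserves $N_G$ and $N_H$. Also $\tau(\Delta)=\eta(\tau)\Delta$ for a character $\eta:\Gamma\to\{\pm1\}$.

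**Theorem B.** *Suppose $X$ and $X^H$ are pure. Then $1\otimes\Delta$ induces an $R\otimes D$-linear map*
$$\Psi:H_*^T(X)\to H^T_{*-2r}(X^H),\qquad\text{with } \tau\Psi=\eta(\tau)\Psi\tau\ \text{ for }\tau\in\Gamma .$$
*There is an $R\otimes D$-linear map $\Theta$ in the opposite direction with $\Theta\Psi=j$ and $\Psi\Theta=j$. Both maps restrict to ordinary homology. In particular $\Psi$ induces isomorphisms*
$$H_i^T(X)_J\cong H^T_{i-2r}(X^H)_J,\qquad H_i(X)_J\cong H_{i-2r}(X^H)_J .$$

This contains the main theorem of [GKM], Theorem 1.1, and its precise forms, Theorem 10.2 and Corollary 10.3. As in [GKM], purity is a hypothesis. It is known, for example, when all the $v_\alpha$ are equal [GKM2].

### Previous proofs

The proof in [GKM] reduces Theorem A to semisimple rank one by the Chang–Skjelbred lemma [CS], and then to $\mathrm{SL}_2$ by classifying the groups of semisimple rank one (§8). For $\mathrm{SL}_2$ it has three stages:

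1. Enlarge $T$ by loop rotation and classify the one-dimensional orbits of the larger torus (§6).
2. Use the paving of [GKM2] to present the equivariant homology by the resulting moment graph (§7).
3. Eliminate the extra variable by binomial identities and an induction on Vandermonde systems (§12).

The authors remark that other methods are possible, and call theirs "computationally rather cumbersome".

Chaudouard and Laumon [CL] extended this method to truncated fibers and $\ell$-adic homology. Kivinen [Ki] proved a Borel–Moore version for equivalued $\gamma$, again from the moment graph of the larger torus. Turner [Tu] extended Kivinen's formula to further diagonal elements for $\mathrm{GL}_n$, assuming equivariant formality. His reduction to rank one is short, but he quotes [Ki] for rank one itself. I know of no earlier proof that avoids the moment graph calculation.

### What is new

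The main contribution is the proof of Proposition 3, which replaces all three stages above. It rests on the following observation. For $\mathrm{SL}_2$, the relations $N_\alpha$ say that a cohomology class of degree $2k<2v_\alpha$ restricts to a polynomial of degree at most $k$ on the lattice of fixed points. Powers of one Chern class give all such polynomials, and a single Schubert variety shows that nothing else occurs.

No loop rotation, paving of a Springer fiber, combinatorial identity or classification of groups is needed. In the same dual language, Theorem B reduces to two divisibility statements. These also give the map $\Theta$, a small refinement of the statement in [GKM].

The remaining ingredients are standard. Steps 1 and 3 of §4 are the argument of [CS], organized much as in [Tu]. The determinant class and its values at fixed points are classical; see for instance [Y]. The description of the $\mathrm{SL}_2$ fiber as a chain of Schubert varieties appears in [CL]. No result of [GKM] or [GKM2] is used.

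Theorems A and B are proved in §§2–5. Section 6 is a complement on the affine flag variety.

## 2. Two standard facts

An *ind-variety* here is an increasing union of projective $T$-varieties. Its equivariant homology is the direct limit over these pieces. Its equivariant cohomology is the degreewise dual, which is the degreewise inverse limit. We recall the proofs of two standard facts, to show that they survive the limit.

**Lemma 1.** *If $X$ is pure, then $H_T^*(X)$ is a free $D$-module, and $H_*(X)$ is the submodule of $H^T_*(X)$ killed by $\mathfrak t^*$.*

*Proof.* The skeleta of $BT=(\mathbb P^\infty)^{\dim T}$ are algebraic varieties. So the Serre spectral sequence of the Borel construction of each projective piece is a spectral sequence of mixed Hodge structures [De]. In the direct limit, $E^2_{pq}=H_p(BT)\otimes H_q(X)$ is pure of weight $-(p+q)$, so all differentials vanish.

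Dualizing, $H_T^*(X)$ has associated graded module $D\otimes H^*(X)$. It is therefore free, and $H^*(X)=H_T^*(X)/\mathfrak t^*H_T^*(X)$. The last assertion is dual to this equality. ∎

**Lemma 2** (Borel localization; see [Hs, Chapter III], [Q]). *Let $Z$ be an ind-variety of dimension at most $n$, and let $Z'$ be a closed $T$-stable ind-subvariety.*

(a) *If the stabilizer of each point of $Z\smallsetminus Z'$ lies in the kernel of one of the characters $\chi_1,\dots,\chi_m$, then $(\chi_1\cdots\chi_m)^{2n+1}$ kills $H_T^*(Z,Z')$.*

(b) *If $T$ acts freely on $Z\smallsetminus Z'$, then $H_T^i(Z,Z')=0$ for $i>2n$.*

*Proof.* The bounds are uniform, so we may assume that $Z$ is projective. Replace $T$ by its maximal compact subgroup. The Leray spectral sequence of the Borel construction over the orbit space is
$$H^p(Z/T,\mathcal H^q)\Rightarrow H_T^{p+q}(Z,Z').$$
It vanishes for $p>2n$. The stalk of $\mathcal H^*$ at the orbit of $x$ is $0$ if $x\in Z'$, and is $H^*(BT_x)$ otherwise. In (a), the product $\chi_1\cdots\chi_m$ kills every stalk, hence each of the $2n+1$ graded pieces of the abutment. In (b), $\mathcal H^q=0$ for $q>0$. ∎

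## 3. The calculation for $\mathrm{SL}_2$

The affine Grassmannian of $\mathrm{SL}_2$ consists of the lattices $L\subset F^2$ with $\wedge^2L=\mathcal O\,e_1\wedge e_2$. Each is uniquely of the form
$$L(n,y)=\begin{pmatrix}\varepsilon^n&0\\0&\varepsilon^{-n}\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}\mathcal O^2,\qquad n\in\mathbb Z,\quad y\in F/\mathcal O .$$
Let $t\in\mathbb C^\times$ act by $\operatorname{diag}(t,1)$, so that $tL(n,y)=L(n,ty)$. Write $H^*_{\mathbb C^\times}(\mathrm{pt})=\mathbb C[a]$, where $a$ is the class of the identity character.

For $v\ge0$, let $X(v)$ be the closed ind-subvariety of lattices stable under $\operatorname{diag}(\varepsilon^v,0)$. Thus
$$X(v)=\{L(n,y):\ \varepsilon^vy\in\mathcal O\}.$$
It has dimension $v$. Its fixed points are the $L(n,0)$, and the action is free elsewhere.

A class in $H^{2k}_{\mathbb C^\times}(X(v))$ restricts at $L(n,0)$ to $f(n)a^k$, for some function $f:\mathbb Z\to\mathbb C$. Let $V_k$ be the space of functions obtained in this way.

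**Proposition 3.** *If $k<v$, then $V_k$ consists of the polynomials of degree at most $k$. If $k\ge v$, it consists of all functions.*

*Proof.* If $k\ge v$, then $H^{2k+1}_{\mathbb C^\times}(X(v),\mathbb Z)=0$ by Lemma 2(b), so restriction to the fixed points is onto. Now let $k<v$.

*All polynomials of degree at most $k$ occur.* On each projective piece, $L/\varepsilon^m\mathcal O^2$ is an equivariant vector bundle for large $m$. Its determinant has weight $m-n$ at $L(n,0)$. The class
$$c=ma-c_1(L/\varepsilon^m\mathcal O^2)$$
does not depend on $m$, because raising $m$ by one extends the bundle by a constant bundle with weights $1$ and $0$. So $c$ is defined on all of $X(v)$, and its value at $L(n,0)$ is $na$. The classes $c^ia^{k-i}$ give the functions $n^i$ for $0\le i\le k$.

*Nothing else occurs.* Consider the projective Schubert varieties
$$B_m=\{L:\ L\subset\mathcal Oe_1\oplus\varepsilon^{-m}\mathcal Oe_2\}=\{L(n,y):\ 0\le n\le m,\ \ \varepsilon^ny\in\mathcal O\}.$$
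We have $B_m\smallsetminus B_{m-1}\cong\mathbb C^m$, so $B_m$ has the Betti numbers of $\mathbb P^m$. The Serre spectral sequence then gives
$$\dim H^{2k}_{\mathbb C^\times}(B_{k+1})\le k+1 .$$
Since $k<v$, we have $B_{k+1}\subset X(v)$. Hence the restriction of $V_k$ to $\{0,\dots,k+1\}$ has dimension at most $k+1$. The polynomials of degree at most $k$ already account for this dimension. So the $(k+1)$-st finite difference of every $f\in V_k$ vanishes at $0$.

Finally, $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$ acts equivariantly on $X(v)$ and sends $L(n,y)$ to $L(n+1,y)$. So $V_k$ is invariant under translation, and the $(k+1)$-st difference of $f$ vanishes everywhere. Thus $f$ is a polynomial of degree at most $k$. ∎

## 4. Proof of Theorem A

The graded dual of $R\otimes S$ is $E=H_T^*(\Lambda)$, the module of functions $\Lambda\to D$ of bounded degree. The transposed action of $R$ is $(z^\mu f)(\lambda)=f(\lambda+\mu)$. Put
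$$A_\alpha=\{f\in E:\ \alpha^d\text{ divides }\nabla_\alpha^df\ \text{ for }1\le d\le v_\alpha\},\qquad A_G=\bigcap_{\alpha\in\Phi^+}A_\alpha .$$
The orthogonal complement of $S[\alpha^d]$ in $D$ is $\alpha^dD$. Hence $A_\alpha=N_\alpha^\perp$ and $A_G=N_G^\perp$. A subspace of a vector space is determined by its orthogonal complement in the full dual. So Theorem A is equivalent to the following statement.

> The restriction $H_T^*(X)\to E$ is injective, with image $A_G$.

If $\Phi$ is empty then $X=\Lambda$ and there is nothing to prove. Assume it is not.

**Step 1: stabilizers.** Fix an order on $\Phi^+$, and let $u_\beta$ parametrize the root subgroup of $\beta$. Every point of $G(F)/K$ is uniquely of the form
$$\varepsilon^\lambda\prod_{\beta\in\Phi^+}u_\beta(y_\beta)\,K,\qquad\lambda\in\Lambda,\quad y_\beta\in\varepsilon^{-1}\mathbb C[\varepsilon^{-1}].\tag{1}$$
This is the Iwasawa decomposition, together with the splitting $F=\varepsilon^{-1}\mathbb C[\varepsilon^{-1}]\oplus\mathcal O$ applied along a central series of the unipotent group. An element $t\in T$ multiplies $y_\beta$ by $\beta(t)$. So the stabilizer of (1) is the intersection of the kernels of those $\beta$ with $y_\beta\ne0$.

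For $\alpha\in\Phi^+$, let $X^\alpha\subset X$ be the set where $y_\beta=0$ for all $\beta\ne\alpha$. It is the fixed locus of $(\ker\alpha)^0$, so it is closed. Put $b=2\dim X+1$. By Lemma 2(a),
$$q=\prod_{\beta\in\Phi^+}\beta^b\ \text{ kills }H_T^*(X,\Lambda),\qquad q_\alpha=q/\alpha^b\ \text{ kills }H_T^*(X,X^\alpha).\tag{2}$$

**Step 2: the image of $H_T^*(X^\alpha)\to E$ is $A_\alpha$.** If $e_\alpha$ is the root vector defining $u_\alpha$, then
$$\operatorname{Ad}\big(\varepsilon^\lambda u_\alpha(y)\big)^{-1}\gamma=\gamma+y\,\alpha(\gamma)\,e_\alpha .\tag{3}$$
So $X^\alpha$ consists of the points $\varepsilon^\lambda u_\alpha(y)K$ with $\varepsilon^{v_\alpha}y\in\mathcal O$.

Let $\lambda$ run over representatives of $\Lambda/\mathbb Z\alpha^\vee$. The root homomorphism $\varphi_\alpha:\mathrm{SL}_2\to G$, followed by translation by $\varepsilon^\lambda$, gives a morphism
$$\coprod_\lambda X(v_\alpha)\to X^\alpha,\qquad(\lambda,L(n,y))\mapsto\varepsilon^{\lambda+n\alpha^\vee}u_\alpha(y)K .$$
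It is bijective by (1). It is also proper. Indeed, a $T$-stable projective piece of $X^\alpha$ containing $\varepsilon^\mu u_\alpha(y)K$ contains the limit point $\varepsilon^\mu K$, so it involves only finitely many $\mu$. The morphism is therefore a homeomorphism. Under it, $T$ acts through $\alpha:T\to\mathbb C^\times$.

Extend $\alpha$ to an isogeny $T\to\mathbb C^\times\times T'$ and put $D'=H^*_{T'}(\mathrm{pt})$. Then $D=D'[\alpha]$, and $H_T^*(X^\alpha)=D'\otimes H^*_{\mathbb C^\times}(X^\alpha)$ by Künneth, with $a=\alpha$.

Write $f\in E$ as $\sum_kf_k\alpha^k$ with $f_k:\Lambda\to D'$. By Proposition 3, $f$ comes from $H_T^*(X^\alpha)$ exactly when
$$\nabla_\alpha^{k+1}f_k=0\qquad\text{for all }k<v_\alpha .$$
This is the condition $f\in A_\alpha$, since $\alpha^d$ divides $\nabla_\alpha^df$ exactly when $\nabla_\alpha^df_k=0$ for all $k<d$.

**Step 3: combining the roots.** By Lemma 1, the module $M=H_T^*(X)$ is free. By (2), the kernel of $M\to E$ is killed by $q$, so it is zero. Regard $M$ as a submodule of $E$. Restriction factors through each $X^\alpha$, so $M\subset A_G$.

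Conversely, let $f\in A_G$. For each $\alpha\in\Phi^+$, Step 2 lifts $f$ to $H_T^*(X^\alpha)$. By (2) and the exact sequence of the pair $(X,X^\alpha)$, we get $q_\alpha f\in M$. Since $E$ is torsion-free, we can expand $f$ in a basis of $M$ with coefficients in the fraction field of $D$. The reduced denominator of each coefficient divides every $q_\alpha$. The $q_\alpha$ have greatest common divisor $1$, so $f\in M$. ∎

## 5. Proof of Theorem B

Each $A_\alpha$ is an $R\otimes D$-submodule of $E$. Its definition gives three properties at once:

1. If $p\in D$ is prime to $\alpha$ and $g\in E$, then $pg\in A_\alpha$ if and only if $g\in A_\alpha$.
2. $\alpha^{v_\alpha}E\subset A_\alpha$.
3. $\nabla_\alpha^{v_\alpha}A_\alpha\subset\alpha^{v_\alpha}E$.

We claim that
$$\Delta A_H\subset A_G,\qquad jA_G\subset\Delta A_H .\tag{4}$$
The first inclusion follows from property 2, applied to the roots outside $\Phi_H$. For the second, let $f\in A_G$. By property 3, $jf$ is divisible by $\alpha^{v_\alpha}$ for each $\alpha\in\Phi^+\smallsetminus\Phi_H$. These factors are pairwise coprime, so $jf=\Delta g$ with $g\in E$. Now $\Delta g\in A_G$, and $\Delta$ is prime to every root of $H$. Property 1 gives $g\in A_H$, which proves (4).

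Let $x\in R\otimes S$. If $x\in N_G$, then $\langle g,\Delta x\rangle=\langle\Delta g,x\rangle=0$ for all $g\in A_H$, so $\Delta x\in N_H$. By Theorem A for $G$ and for $H$, the operator $1\otimes\Delta$ therefore induces an $R\otimes D$-linear map $\Psi$ of degree $-2r$. The relation $\tau\Psi=\eta(\tau)\Psi\tau$ follows from $\tau(\Delta x)=\tau(\Delta)\tau(x)$.

The map $\Psi$ is onto, because $\Delta:S\to S$ is dual to the injective map $\Delta:D\to D$. Its kernel is killed by $j$. Indeed, suppose $\Delta x\in N_H$. For $f\in A_G$, write $jf=\Delta g$ with $g\in A_H$. Then
$$\langle f,jx\rangle=\langle jf,x\rangle=\langle g,\Delta x\rangle=0,$$
so $jx\in N_G$.

Hence $\Theta(\Psi m)=jm$ defines an $R\otimes D$-linear map $\Theta$ with $\Theta\Psi=j$. Since $\Psi\Theta\Psi=j\Psi$ and $\Psi$ is onto, also $\Psi\Theta=j$.

Both maps preserve the submodules killed by $\mathfrak t^*$, which are the ordinary homology groups by Lemma 1. After localizing at $J$, the map $j^{-1}\Theta$ is inverse to $\Psi$, in both equivariant and ordinary homology. ∎

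**Remark.** The element $j$ cannot be improved in general. For $G=\mathrm{PGL}_2$, $H=T$ and $v_\alpha\ge1$, Theorem A shows that the kernel of $\Psi$ in degree $2v_\alpha-2$ is $R/jR$.

## 6. Complement: the affine flag variety

The same argument proves Theorems 14.3 and 14.6 of [GKM], which are presented there without detailed proofs.

Let $I\subset K$ be the standard Iwahori subgroup, and let
$$Y=\{gI:\ \operatorname{Ad}(g^{-1})\gamma\in\operatorname{Lie}I\}.$$
It is finite-dimensional, since it maps to $X$ with fibers inside the flag variety of $G$. Its fixed points are indexed by $\widetilde W=\Lambda\rtimes W$, where $W$ is the Weyl group. Put $\widetilde R=\mathbb C[\widetilde W]$, let $s_\alpha$ be the reflection in $\alpha$, and define
$$\widetilde N_\alpha=\sum_{d=1}^{v_\alpha}\Big(\nabla_\alpha^d\widetilde R+\nabla_\alpha^{d-1}(1-s_\alpha)\widetilde R\Big)\otimes S[\alpha^d].$$
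The group $\Gamma$ lies in $\widetilde W\rtimes\mathrm{Aut}$, where $\mathrm{Aut}$ is the automorphism group of the based root datum. So it acts on $\widetilde W=(\widetilde W\rtimes\mathrm{Aut})/\mathrm{Aut}$.

**Theorem C.** *If $Y$ is pure, then $H^T_*(Y)=(\widetilde R\otimes S)/\sum_{\alpha\in\Phi^+}\widetilde N_\alpha$. If $Y^H$ is also pure, Theorem B holds for the map*
$$\Psi:H_*^T(Y)\to H^T_{*-2r}(Y^H)\otimes_{\mathbb C[\widetilde W_H]}\widetilde R$$
*induced by $1\otimes\Delta$. The maps $\Psi$ and $\Theta$ commute with the right action of $\widetilde W$.*

*Proof.* **Rank one.** Let $Y(v)$ consist of the pairs of lattices $L\supset L'$ with $L\in X(v)$, $\dim L/L'=1$, and $L'$ stable under $\operatorname{diag}(\varepsilon^v,0)$. Over $L(n,0)$ there are two fixed points, $p_{2n}$ and $p_{2n+1}$, at which $L/L'$ has weight $0$ and $1$ respectively. The points of $Y(v)$ are uniquely of the form
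$$\begin{pmatrix}\varepsilon^n&0\\0&\varepsilon^{-n}\end{pmatrix}\begin{pmatrix}1&y\\0&1\end{pmatrix}p_i,\qquad n\in\mathbb Z,\quad i\in\{0,1\},\quad y\in\varepsilon^{i-v}\mathcal O/\varepsilon^i\mathcal O .$$
So $\dim Y(v)=v$, and $\mathbb C^\times$ acts freely off the fixed points. As before, in degree $2k$ with $k\ge v$, every function on the fixed points occurs.

Let $k<v$, and put $(\nabla f)(p_m)=f(p_m)-f(p_{m+2})$. We claim that $f$ occurs in degree $2k$ exactly when $\nabla^kf$ is constant. This condition says that $f(p_{2n})$ and $f(p_{2n+1})$ are polynomials in $n$ of degree at most $k$ with the same coefficient of $n^k$. Such functions form a space of dimension $2k+1$. All of them occur, by using the classes $c^ia^{k-i}$ for $i\le k$ and $c_1(L/L')\,c^ia^{k-1-i}$ for $i<k$.

Conversely, consider the $\mathbb P^1$-bundle of all pairs $L\supset L'$ with $L\in B_k$. It lies in $Y(v)$, because $L'$ has colength $k+1\le v$ in $\mathcal Oe_1\oplus\varepsilon^{-k}\mathcal Oe_2$ and so contains $\varepsilon^v$ times this lattice. Its fixed points are $p_0,\dots,p_{2k+1}$. It has the Betti numbers of $\mathbb P^k\times\mathbb P^1$, so its $H^{2k}_{\mathbb C^\times}$ has dimension at most $2k+1$. The functions already found account for this dimension. Hence every $f$ that occurs satisfies $\nabla^kf(p_0)=\nabla^kf(p_1)$. The equivariant automorphism
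$$(L\supset L')\mapsto\big(\operatorname{diag}(1,\varepsilon^{-1})L'\supset\operatorname{diag}(\varepsilon,1)L\big)$$
of $Y(v)$ sends each $p_m$ to $p_{m+1}$. The claim follows.

**General $G$.** Combine (1) with the Bruhat decomposition of $K/I$. Each point of $G(F)/I$ is uniquely of the form
$$\varepsilon^\lambda\prod_{\beta>0}u_\beta(y_\beta)\prod_{\beta>0,\ w^{-1}\beta<0}u_\beta(x_\beta)\;\dot wI,$$
with $\lambda$ and $y_\beta$ as in (1), $w\in W$ and $x_\beta\in\mathbb C$. The torus scales $y_\beta$ and $x_\beta$ by $\beta$. So Step 1 of §4 holds, with $Y^\alpha$ the locus where $y_\beta=x_\beta=0$ for all $\beta\ne\alpha$.

Let $\widetilde W_\alpha=\langle\alpha^\vee,s_\alpha\rangle$, a subgroup normalized by $\Lambda$. In each coset in $\widetilde W_\alpha\backslash\widetilde W$ choose a representative $\lambda w$ with $w^{-1}\alpha>0$. By (3), and as in Step 2, the maps $gp_0\mapsto\varepsilon^\lambda\varphi_\alpha(g)\dot wI$ identify $Y^\alpha$ with a disjoint union of copies of $Y(v_\alpha)$, one for each coset.

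Therefore $f=\sum_kf_k\alpha^k$ comes from $H_T^*(Y^\alpha)$ exactly when $\nabla_\alpha^kf_k$ is constant on each coset for all $k<v_\alpha$. Equivalently, $\nabla_\alpha^{d-1}f$ is constant modulo $\alpha^d$ on each coset for $1\le d\le v_\alpha$. This is the condition $f\in\widetilde N_\alpha^\perp$. Step 3 is unchanged, and proves the first assertion.

**Transfer.** Each $\widetilde N_\alpha^\perp$ is an $R\otimes D$-submodule with properties 1–3 of §5. By the first assertion for $H$, the target of $\Psi$ is the quotient of $\widetilde R\otimes S$ by the $\widetilde N_\alpha$ with $\alpha\in\Phi_H\cap\Phi^+$. So §5 applies unchanged, and the maps it constructs commute with right multiplication by $\widetilde W$. Passing to ordinary homology commutes with the tensor product, because $\widetilde R$ is free over $\mathbb C[\widetilde W_H]$. ∎
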